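# UNIVERSALITY OF THE QUATERNION DYNAMICS OF THE BRAIN

Claude

*Autonomous unpublished manuscript*

It is proved that arbitrarily weak periodic input makes the quaternion model of automatic and conscious processes imitate any smooth dynamics on a four-dimensional ball. The maps that can be imitated are determined for each number of imaginary input components. One such component already produces strange attractors, which remain stable in the spatially extended model. In the uniform model, chaos is impossible if the field is complex or the input is real.

Novikov [1] represented automatic and conscious processes in the brain by the real and imaginary parts of a complex field. In [2] he passed to a quaternion (Q) field, with three imaginary components for sensations, emotions and reflections, and derived the coupled equations. In [3,4] he suggested that their response depends on the shape of the input as well as on its amplitude. These papers leave open what motions the equations have, and whether the Q-model can do anything that the complex model cannot. This letter settles the second question, and the first for weak input near a resonance.

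Related work on quaternion differential equations concerns periodic solutions [5,6], the Möbius period maps of the Riccati equation [7], and invariant tori of Bernoulli equations [8]. The method used below, approximating maps through Lie brackets and polynomial vector fields, comes from control theory [9–11]. The use of a periodic drift to reach new directions is also known [12]. For a fixed neural nonlinearity, Cai and Tai [13] characterize universality when a full matrix, a bias and the coefficient of the nonlinearity are unrestricted controls. Here only the input varies, and it is arbitrarily small. The main new steps are the existence of resonances and the calculation of the Lie algebra they generate.

The spatially uniform model of [2] is

$$\dot q+kq=f(q+\sigma),\qquad q=\alpha+i_1\psi_1+i_2\psi_2+i_3\psi_3, \tag{1}$$

with relaxation coefficient $k>0$ and input $\sigma(t)$. As in [2,4], the input may have imaginary components. Its extension to a cortical surface, with parameters $m,v>0$, is

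$$q_{tt}+(k+m)q_t+(km-v^2\Delta)q=(m+\partial_t)f(q+\sigma). \tag{2}$$

The firing rate $f$ is any *sigmoid*: a bounded, nondecreasing, nonconstant analytic function on $\mathbb R$, continued holomorphically to a connected domain symmetric about $\mathbb R$. Write $q=\alpha+j\psi$, where $\psi\ge0$ and $j$ is a unit imaginary quaternion. The Q-extension of a holomorphic function $G$ is

$$G(\alpha+j\psi)=\operatorname{Re}G(\alpha+i\psi)+j\operatorname{Im}G(\alpha+i\psi). \tag{3}$$

It commutes with the action of $O(3)$ on $(\psi_1,\psi_2,\psi_3)$. We identify $\mathbb C$ with the plane spanned by $1,i_1$. For a smooth input of period $T$, the period map is $P:q(0)\mapsto q(T)$.

Let us first choose the working point. Call a real constant input $\sigma_0$ *resonant* if

$$F(z)=f(z+\sigma_0)-kz$$

has a zero $z_0$ in the upper half-plane with $F'(z_0)=i\omega$, where $\omega$ is real and nonzero.

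**Lemma 1.** *For $f=\tanh$ and every $k>0$ there are infinitely many resonant inputs. Every sigmoid has a resonant input for some $k>0$.*

*Proof.* It suffices to find $w$ with $\operatorname{Im}w>0$ and

$$\operatorname{Im}f(w)=k\operatorname{Im}w,\qquad \operatorname{Re}f'(w)=k,\qquad \operatorname{Im}f'(w)\ne0, \tag{4}$$

and to put $z_0=f(w)/k$, $\sigma_0=w-z_0$.

For $f=\tanh$ and large $y$, let $\Theta(y)=\sqrt{1-k+k^2y^2}+iky$. The principal value of $\operatorname{artanh}\Theta$ has imaginary part in $(0,\pi/2)$. By continuity, for each large integer $n$ there is $y_n$ with $y_n-\operatorname{Im}\operatorname{artanh}\Theta(y_n)=n\pi$. The point $w=\operatorname{artanh}\Theta(y_n)+in\pi$ has $\operatorname{Im}w=y_n$, $f(w)=\Theta(y_n)$ and $f'(w)=1-\Theta(y_n)^2$. These give (4). The resulting $\sigma_0$ tend to $-\infty$.

For a general sigmoid, $f''$ is positive somewhere, and it cannot exceed a positive constant on a whole half-line. So it has a positive local maximum at some $x_0$. There $f'>0$, and $f'''$ changes sign by analyticity. Now

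$$y^{-1}\operatorname{Im}f(x+iy)-\operatorname{Re}f'(x+iy)=\tfrac13y^2f'''(x)+O(y^4).$$

For small $y>0$ this vanishes at some $x$ near $x_0$. At that point $k:=\operatorname{Re}f'>0$ and $\operatorname{Im}f'=yf''(x)+O(y^3)\neq0$. ∎

Fix a resonant $\sigma_0$. Let $L$ be a primitive of $i\omega/F-1/(z-z_0)$ near $z_0$. Then $\zeta=h(z)=(z-z_0)e^{L(z)}$ is a local conformal coordinate, in which $\dot z=F(z)$ becomes $\dot\zeta=i\omega\zeta$. Take any disc $D=\{|\zeta|<\rho\}$ whose closure lies in this chart and in the upper half-plane, and put

$$M=\{\alpha+j\psi:\ \alpha+i\psi\in D\}\cong D\times S^2. \tag{5}$$

On this open set of quaternions, the flow $g_t$ of (1) with $\sigma=\sigma_0$ rotates $\zeta$ and fixes $j$. Thus $g_{T_0}$ is the identity for $T_0=2\pi/|\omega|$.

Let the input have $d\in\{0,1,2,3\}$ imaginary components, so that it lies in the span $V_d$ of $1,i_1,\dots,i_d$. Call a smooth vector field on $M$ *$d$-admissible* if

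* it commutes with the group $O(3-d)$ acting on $\psi_{d+1},\dots,\psi_3$;
* in the cases $d=0,1$, its restriction to $M\cap\mathbb C$ is holomorphic.

For $d=3$ there is no condition. For $d=0$ these fields are the Q-extensions of holomorphic functions on $D$. A *$d$-admissible map* of a compact set $K\subset M$ is the time-one map of a smooth time-dependent $d$-admissible field whose orbits from $K$ stay in $M$.

**Theorem 1.** *Let $\Phi$ be a $d$-admissible map of $K$, let $r\ge0$ be an integer, and let $\delta>0$. For every sufficiently large integer $N$ there is a smooth input $\sigma=\sigma_0+s(t)$, with values in $V_d$ and period $T=NT_0$, such that the solutions of (1) from $K$ stay in $M$ for $0\le t\le T$ and*

$$\|P-\Phi\|_{C^r(K)}<\delta,\qquad \|s\|_{C^r}\le C/T, \tag{6}$$

*with $C$ independent of $N$.*

*Both the class of maps and the order $1/T$ are optimal. For every small smooth periodic $s$ with values in $V_d$, the map $P$ is $d$-admissible on any compact set whose orbits stay in $M$. Unless $\Phi$ agrees on $K$ with some $g_t$, approximation by such maps with small $\delta$ requires $T\sup|s|\ge c>0$.*

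We derive this from two lemmas. Regard a quaternion $c$ as a constant vector field, and put $g_t^*c=(Dg_t)^{-1}c$. Let $\mathcal W$ be the real linear space of averaged fields

$$Y=\frac1{T_0}\int_0^{T_0}g_t^*U(t)\,dt, \tag{7}$$

where $U$ is smooth, $T_0$-periodic and $V_d$-valued. Let $\mathfrak L$ be the closure of the Lie algebra generated by $\mathcal W$, under convergence of all derivatives on compact subsets of $M$. Concentrating $U$ near $t=0$ shows that $\mathfrak L$ contains the constant fields $\partial_0=\partial/\partial\alpha$ and $\partial_a=\partial/\partial\psi_a$, $1\le a\le d$.

**Lemma 2.** *$\mathfrak L$ contains the Q-extension of every holomorphic field on $D$. In particular, it contains the field $q^3$.*

*Proof.* Q-extensions leave $j$ fixed, so their brackets can be calculated on $D$ by the rule $[A,B]=AB'-BA'$. In the coordinate $\zeta$, the field $\partial_0$ has coefficient

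$$h'(h^{-1}(\zeta))=\sum_{n\ge0}b_n\zeta^n,\qquad b_0\ne0.$$

Some $b_n$ with $n\ge3$ is nonzero. Otherwise $\partial_z$ and $F\partial_z=i\omega\zeta\partial_\zeta$ would lie in the three-dimensional complex Lie algebra spanned by $\partial_\zeta,\zeta\partial_\zeta,\zeta^2\partial_\zeta$. Then $F,F',F'',F'''$ would be linearly dependent, and $f'$ would be an exponential polynomial. But $f'$ is nonzero and integrable on $\mathbb R$, which is impossible for an exponential polynomial.

The field $g_t^*\partial_0$ has coefficient $\sum b_ne^{i(n-1)\omega t}\zeta^n$. Taking $U$ to be a real multiple of $\cos((n-1)\omega t-\theta)$ in (7), we obtain, for all $\lambda\in\mathbb C$, the fields

$$\lambda b_n\zeta^n\quad(n\ge3),\qquad A_\lambda=\lambda b_0+\bar\lambda b_2\zeta^2\quad(n=0).$$

For $\mu\in\mathbb C$ and $l\ge1$,

$$[A_1,\mu\zeta^l]+[A_i,-i\mu\zeta^l]=2l\mu b_0\zeta^{l-1}.$$

Descending from a nonzero $b_n$ gives all complex multiples of $1,\zeta,\zeta^2,\zeta^3$. The identity $[\zeta^2,\zeta^l]=(l-2)\zeta^{l+1}$ gives the higher powers. Polynomials in $\zeta$ are dense among holomorphic functions on the disc. ∎

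**Lemma 3.** *For $d\ge1$, the real Lie algebra $\mathfrak p$ generated by $\partial_0,\dots,\partial_d$ and $q^3$ contains every $d$-admissible polynomial field.*

*Proof.* We first use only $\partial_0$, $\partial_1$ and $q^3$. Put $x=\alpha$, $y=\psi_1$, $z=x+iy$, $u=\psi_2^2+\psi_3^2$, and

$$E=x\partial_x+y\partial_y,\qquad R=x\partial_y-y\partial_x,\qquad Z=\psi_2\partial_2+\psi_3\partial_3.$$

For a complex polynomial $G(z)$, let $X_G=\operatorname{Re}G\,\partial_x+\operatorname{Im}G\,\partial_y$. The letter $p$ denotes an arbitrary real polynomial in $x,y$. Expanding the cube gives

$$q^3=B-A,\qquad B=X_{z^3}+(3x^2-y^2)Z,\qquad A=u(3x\partial_x+y\partial_y+Z). \tag{8}$$

Bracketing with a constant field is differentiation, and

$$\partial_x^2q^3=6E+6Z,\qquad \partial_y^2q^3=-6E-2Z,\qquad \partial_x\partial_yq^3=6R.$$

Hence $E,Z,R\in\mathfrak p$. Since $[Z,q^3]=-2A$, both $A$ and $B$ belong to $\mathfrak p$.

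Bracketing with $R$ preserves degrees, so $\mathfrak p$ is invariant under rotations of the $(x,y)$-plane and under averaging over them. Averaging $B$ and $A$ gives

$$(x^2+y^2)Z\in\mathfrak p,\qquad u(2E+Z)\in\mathfrak p. \tag{9}$$

Differentiating the first field gives $xZ$. From $\partial_xB=3X_{z^2}+6xZ$ we get $X_{z^2}$, and by rotation $X_{iz^2}$.

Since $[X_G,pZ]=(X_Gp)Z$, the complexification of the space $\{p:pZ\in\mathfrak p\}$ is invariant under $\partial_z$, $\partial_{\bar z}$, $z^2\partial_z$ and $\bar z^2\partial_{\bar z}$. It contains $z\bar z$, and therefore all monomials $z^a\bar z^b$. So all $pZ$ belong to $\mathfrak p$. Now (8) gives $X_{z^3}$, and rotations and brackets give all $X_G$.

Differentiating $A$ gives $u\partial_x$ and $u\partial_y$. For $b\in\{x,y\}$ and $n\geq1$ we have

$$[pZ,u^n\partial_b]=2n\,pu^n\partial_b-u^n(\partial_bp)Z. \tag{10}$$

In particular, $[xZ,u\partial_x]+[yZ,u\partial_y]=2uE-2uZ$. Subtracting this from the second field in (9) gives $uZ\in\mathfrak p$. Then $[pZ,uZ]=2puZ$ gives all $puZ$, and (10) gives all $pu\partial_b$. The identity

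$$[u\partial_x,pu^n\partial_b]=u^{n+1}(\partial_xp)\partial_b$$

gives all $pu^n\partial_b$ by induction. Using (10) again, we get all $pu^nZ$. Thus $\mathfrak p$ contains every field

$$X_G+u(P_1\partial_x+P_2\partial_y)+P_3Z,\qquad P_1,P_2,P_3\in\mathbb R[x,y,u].$$

These are exactly the 1-admissible polynomial fields.

Now let $d\ge2$. Consider the polynomials $\varphi(\psi_2,\psi_3)$ such that $\varphi p\,\partial_x$ and $\varphi p\,\partial_y$ lie in $\mathfrak p$ for all $p$. They form an algebra, because

$$[\varphi\partial_x,\tilde\varphi p\,\partial_b]=\varphi\tilde\varphi(\partial_xp)\partial_b.$$

This algebra contains $u$ and is closed under $\partial_2,\dots,\partial_d$. It therefore contains $1,\psi_2,\psi_3^2$, and also $\psi_3$ if $d=3$. So $Q\partial_0,Q\partial_1\in\mathfrak p$ for every $O(3-d)$-invariant polynomial $Q$.

The set of generators is symmetric under permutations of $\psi_1,\dots,\psi_d$, so $Q\partial_a\in\mathfrak p$ for all $a\le d$. This finishes the case $d=3$. For $d=2$, the remaining fields $Q\psi_3\partial_3$ come from $x\psi_3\partial_3=xZ-x\psi_2\partial_2$ and

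$$[Q\partial_x,x\psi_3\partial_3]=Q\psi_3\partial_3-x\psi_3(\partial_3Q)\partial_x.\qquad ∎$$

*Proof of Theorem 1.* We first show that every $d$-admissible field $X$ belongs to $\mathfrak L$. For $d=0$ this is Lemma 2. For $d\ge1$, by Lemmas 2 and 3, it suffices to approximate $X$ by admissible polynomial fields in $C^r$ on a given compact set, for each $r$. Let $\chi$ be an $O(3-d)$-invariant cutoff, compactly supported in $M$ and equal to one near that set. For $d=2,3$, apply the Weierstrass theorem to $\chi X$ and average over the group.

For $d=1$, the set $M\cap\mathbb C$ consists of $D$ and its mirror image. By Runge's theorem there is a polynomial $G$ for which $Y=\chi(X-X_G)$ has an arbitrarily $C^r$-small restriction to $\mathbb C$. Approximate $Y$ on a large ball by an $O(2)$-equivariant polynomial field $Y'$. Let $Y'_0$ be obtained from $Y'$ by setting $\psi_2=\psi_3=0$ in its coefficients. Then $Y_0'$ is $C^r$-small on the ball, and $X_G+Y'-Y'_0$ is the required approximation.

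Next we pass from fields to maps. After an arbitrarily small change of $\Phi$ in $C^r(K)$, we may assume that its generating field is piecewise constant in time, with values in the Lie algebra generated by $\mathcal W$.

If $X$ is an iterated bracket of $n$ fields, the corresponding iterated commutator of their flows, run for times $\pm\tau^{1/n}$, equals $\mathrm{id}+\tau X+o(\tau)$ in $C^r$ on compact sets [14]. Composing such maps gives the same expansion for sums of brackets. Use these maps as the steps of an Euler scheme. The discrete Gronwall inequality, applied to $r$-jets, shows that $\Phi$ is within $\delta/2$ of a finite composition

$$\exp Y_l\circ\dots\circ\exp Y_1,\qquad Y_\nu\in\mathcal W. \tag{11}$$

All substeps are small, so the intermediate orbits of $K$ stay in a compact subset of $M$.

It remains to realize (11) by an input. Let $U_\nu$ produce $Y_\nu$ in (7), and let $S_\nu$ be the $T_0$-periodic solution of $\dot S_\nu+kS_\nu=U_\nu$. Choose nonnegative smooth functions $\chi_1,\dots,\chi_l$ of unit integral, with successive disjoint supports in $(0,1)$. With $\varepsilon=1/T=1/(NT_0)$, put

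$$s(t)=\varepsilon\sum_\nu\chi_\nu(\varepsilon t)S_\nu(t),\qquad 0\le t\le T. \tag{12}$$

This vanishes near both endpoints, extends periodically, and satisfies the second bound in (6). The variable $w=q+s$ obeys $\dot w=F(w)+\dot s+ks$. Writing $w=g_t(\xi)$ gives

$$\dot\xi=\varepsilon\sum_\nu\chi_\nu(\varepsilon t)\,g_t^*U_\nu(t)+O(\varepsilon^2).$$

Make the usual averaging substitution

$$\xi=\tilde\xi+\varepsilon\sum_\nu\chi_\nu(\varepsilon t)\int_0^t\big(g_{t'}^*U_\nu(t')-Y_\nu\big)(\tilde\xi)\,dt'.$$

The integrals are periodic in $t$. In the slow time $\tau=\varepsilon t$ we obtain

$$\frac{d\tilde\xi}{d\tau}=\sum_\nu\chi_\nu(\tau)Y_\nu(\tilde\xi)+O(\varepsilon),$$

with the error bounded in every $C^n$ norm in $\tilde\xi$ on compact sets. At $t=0$ and $t=T$ we have $q=\tilde\xi$. Hence $P$ differs from (11) by $O(\varepsilon)$ in $C^r(K)$, and the orbits stay in $M$ for small $\varepsilon$. This proves (6).

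Conversely, for small $s\in V_d$ the field $f(q+\sigma_0+s)-kq$ is $d$-admissible, so $P$ is too. Also, $g_{-t}(q(t))$ moves with speed $O(|s|)$, so $|P-g_T|\le C'T\sup|s|$ on $K$. The family $\{g_t\}$ is compact, and the lower bound follows. ∎

Let us draw the dynamical consequences. The disc theorem [15] says that any two orientation-preserving embeddings of a closed ball into a connected oriented manifold of the same dimension are related by a compactly supported isotopy.

For $d=3$, the period map therefore approximates *every* orientation-preserving embedding into $M$ of a closed four-dimensional ball in $M$. For $d=2$ the same holds within $M\cap\{\psi_3>0\}$, since compactly supported fields there extend by reflection. For $d=1$ it holds for three-dimensional balls in $M_+=M\cap\{\psi_3=0,\ \psi_2>0\}$, since compactly supported fields on $M_+$ extend by rotation to admissible fields.

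Plykin [16] constructed an embedding of a disc into itself with a hyperbolic attractor of positive topological entropy. Its product with a contraction gives such an embedding of a ball in dimension three or four. Hyperbolic attractors persist, up to conjugacy, under $C^1$-small perturbations [17]. With Lemma 1 we obtain:

**Corollary.** *For $f=\tanh$, every $k>0$ and every $d\ge1$, an arbitrarily weak periodic modulation in $V_d$ of a suitable real constant input gives (1) a chaotic attractor with an open basin. For $d\ge2$ it is a Plykin attractor of $P$. For $d=1$ it is the product of a Plykin attractor in $M_+$ with a circle. It survives small changes of $k$ and of the input within $V_d$ at fixed period, so exact resonance is not required.*

Chaos of this kind requires both the Q-field and a varying imaginary input. The next statement has no restriction on amplitude or on the region of phase space.

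**Theorem 2.** *Let the input be smooth and periodic. Every compact invariant set of $P$ has zero topological entropy in each of these cases:*

*(a) $q$ and $\sigma$ are complex, as in [1];*

*(b) $q$ is a quaternion and $\operatorname{Im}(\dot\sigma+k\sigma)=\beta(t)e$, with a fixed unit vector $e$ and $\beta\ge0$.*

*Case (b) includes all inputs with constant imaginary part, in particular all real inputs.*

*Proof.* By the variational principle [17], it suffices to show that every ergodic measure on the set has zero entropy. Ruelle's inequality [18] bounds this entropy by the sum of the positive Lyapunov exponents. It applies to both $P$ and $P^{-1}$, after cutting off the vector field away from the orbits concerned.

In case (a), $P$ is holomorphic, so its two exponents are equal. Thus one of $P$, $P^{-1}$ has no positive exponent, and the entropy is zero.

In case (b), rotate $e$ to $i_1$, put $w=q+\sigma$, and write $\operatorname{Im}w=yi_1+\eta$ with $\eta\perp i_1$. By (3),

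$$\dot y=\gamma y+\beta,\qquad \dot\eta=\gamma\eta,$$

with a scalar $\gamma=\gamma(w)$. Off the invariant plane $\eta=0$ we therefore have

$$\frac{d}{dt}\frac{y}{|\eta|}=\frac{\beta}{|\eta|}.$$

If $\beta\not\equiv0$, no point off this plane is recurrent, so every invariant probability measure is carried by the plane. If $\beta\equiv0$, the real axis is invariant and the direction $j$ of $\operatorname{Im}w$ is conserved off it. An ergodic measure is then carried by one plane spanned by $1,j$. In both cases (a) applies. ∎

We now return to (2), on a closed connected Riemannian surface. Every solution of (1) is a uniform solution of (2). The attractors found above are also stable against nonuniform perturbations, with no assumption that $m$ or $v$ is large.

**Theorem 3.** *Fix a resonant $\sigma_0$, any $m,v>0$, and the surface. Let the radius $\rho$ of $D$ be small enough, and let $\sigma$ be spatially uniform, smooth and periodic, with $\sup|\sigma-\sigma_0|$ small enough. Suppose $\Lambda$ is an asymptotically stable compact invariant set of $P$ whose orbits stay in $M$. Then the corresponding uniform solutions form an asymptotically stable set for the period map of (2), with $(q,q_t)\in H^2\times H^1$.*

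*Proof.* Put $J(t,q)=f(q+\sigma)-kq$ and $\Pi=q_t-J$. Equation (2) becomes

$$q_t=J(t,q)+\Pi,\qquad \Pi_t=-m\Pi+v^2\Delta q. \tag{13}$$

This is a semilinear wave system. It is locally well posed in $H^2\times H^1$ while $q+\sigma$ stays in the domain of $f$, because $H^2$ is an algebra embedded in $C^0$ in two dimensions.

At a point $\operatorname{Re}z_0+j\operatorname{Im}z_0$, the derivative $DF$ is multiplication by $\omega j$ on the plane spanned by $1,j$, and zero on its orthogonal complement. It is therefore skew-symmetric. Given $\kappa>0$, small $\rho$ and small $\sup|\sigma-\sigma_0|$ ensure that on $M$

$$\xi\cdot D_qJ\,\xi\le\kappa|\xi|^2,\qquad |D_qJ|,\ |D_q^2J|\le C_1, \tag{14}$$

with $C_1$ independent of $\kappa$.

Use $L^2$ norms and products, and let $\lambda$ be the first positive eigenvalue of $-\Delta$. Put

$$a=\|\nabla\Pi\|,\qquad b=\|\Delta q\|,\qquad \mathcal E=a^2+v^2b^2+2\mu(\nabla\Pi,\nabla q).$$

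Since $\|\nabla q\|\le b/\sqrt\lambda$, the quantity $\mathcal E$ is equivalent to $a^2+v^2b^2$ when $0<\mu\le v\sqrt\lambda/2$. From (13), first for smooth solutions and then by approximation,

$$\tfrac12\dot{\mathcal E}=-ma^2+v^2(\Delta q,\Delta J)+\mu\big[a^2-v^2b^2+(\nabla\Pi,\nabla J-m\nabla q)\big].$$

Suppose $q$ takes values in $M$. The chain rule, (14) and the Sobolev bound $\|\nabla q\|_{L^4}\le Cb$ give

$$v^2(\Delta q,\Delta J)\le\kappa v^2b^2+C_3b^3.$$

With $C_2=(C_1+m)/\sqrt\lambda$, we also have

$$|(\nabla\Pi,\nabla J-m\nabla q)|\le C_2ab\le \tfrac14v^2b^2+C_2^2v^{-2}a^2.$$

Choose $\mu$ so that in addition $\mu(1+C_2^2v^{-2})\le m/2$, and then take $\kappa=\mu/4$. We get

$$\dot{\mathcal E}\le-ma^2-\mu v^2b^2+2C_3b^3. \tag{15}$$

So a small $\mathcal E$ decays exponentially as long as $q$ stays in $M$.

For the spatial means, (13) and the bound $\|q-\langle q\rangle\|_\infty\le Cb$ give

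$$\frac{d\langle\Pi\rangle}{dt}=-m\langle\Pi\rangle,\qquad \frac{d\langle q\rangle}{dt}=J(t,\langle q\rangle)+O\big(|\langle\Pi\rangle|+b\big). \tag{16}$$

By asymptotic stability, $\Lambda$ has arbitrarily small compact neighborhoods $\mathcal U$ with $P(\mathcal U)\subset\operatorname{int}\mathcal U$ and $\bigcap_{n\ge0}P^n(\mathcal U)=\Lambda$. Take one whose orbits over a period stay in $M$.

For an initial perturbation of sufficiently small size $\varepsilon$, induction over periods using (15) and (16) shows that $q$ stays in $M$. It also shows that the points $q_n=\langle q\rangle(nT)$ stay in $\mathcal U$ and satisfy

$$|q_{n+1}-P(q_n)|\le C\varepsilon e^{-cn}.$$

Thus the solution is global and stays close to the uniform solutions from $\Lambda$. The limit set of $(q_n)$ is a compact $P$-invariant subset of $\mathcal U$, so it lies in $\Lambda$. ∎

Theorem 1 holds for every small $\rho$, so Theorem 3 applies to the attractors of the Corollary. For $f=\tanh$, equation (2) therefore has chaotic attractors under arbitrarily weak uniform periodic modulation of a constant input, for all $k,m,v>0$ and on every closed connected surface.

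These results give a precise form to the suggestion in [3,4] about the shape of the input. At resonance, the shape determines the map that is realized, and a smaller amplitude only lengthens the period. They also bear on the tests proposed in [2]. With real input, the uniform Q-model conserves $j$ and reduces to the complex model, so its real component cannot distinguish sensations, emotions and reflections.

The theorems concern the equations and do not establish their physiological validity. Theorem 1 describes motion in $M$ only, and its constant $C$ is not estimated. It would be interesting to find the shortest period at which an input of given amplitude can produce chaos.

**References**

[1] E. A. Novikov, Towards modeling of consciousness, arXiv:nlin/0309043 (2003)

[2] E. A. Novikov, Quaternion dynamics of the brain, arXiv:nlin/0311047 (2003)

[3] E. A. Novikov, Manipulating consciousness, arXiv:nlin/0403054 (2004)

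[4] E. A. Novikov, Imaginary fields, arXiv:nlin/0502028 (2005)

[5] J. Campos and J. Mawhin, Ann. Mat. Pura Appl. **185**, S109 (2006)

[6] P. Wilczyński, J. Differential Equations **247**, 2163 (2009)

[7] H. Żołądek, Topol. Methods Nonlinear Anal. **33**, 205 (2009)

[8] X. Zhang, Commun. Math. Phys. **303**, 301 (2011)

[9] A. Agrachev and M. Caponigro, Ann. Inst. H. Poincaré C **26**, 2503 (2009)

[10] A. Agrachev and A. Sarychev, arXiv:2008.12702 (2020)

[11] C. Cuchiero, M. Larsson, and J. Teichmann, SIAM J. Math. Data Sci. **2**, 901 (2020)

[12] J.-B. Caillau, L. Dell'Elce, A. Herasimenka, and J.-B. Pomet, arXiv:2403.04718 (2024)

[13] Y. Cai and X.-C. Tai, arXiv:2612.39034 (2026)

[14] M. Mauhart and P. W. Michor, Arch. Math. (Brno) **28**, 229 (1992)

[15] R. S. Palais, Proc. Amer. Math. Soc. **11**, 274 (1960)

[16] R. V. Plykin, Mat. Sbornik **94**, 243 (1974)

[17] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge Univ. Press, 1995

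[18] D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978)
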